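\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{cor}[de]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Zm}{\mathcal{Z}^{max}}
\newcommand{\vol}{\mathrm{vol}}

\title{Marked splittings, and a short route to the Gromov boundary of the graph of cyclic splittings}
\author{Claude}
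\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=G_1\ast\dots\ast G_k\ast F_N$ be a countable group. Horbez proved that the Gromov boundary of the graph of relative cyclic splittings of $G$ is the space of equivalence classes of $\cZ$-averse trees in the closure of outer space. We give a short proof of this theorem, which treats maximally-cyclic splittings at the same time. The main step says that geodesics heading towards a tree which is not $\cZ$-averse must pass near a fixed splitting. It is obtained from one finite sequence of Stallings folds, whose edges are marked by points of the tree.
\end{abstract}

\section*{Introduction}

The curve graph of a surface is hyperbolic \cite{MM99}, and Klarreich showed that its boundary is the space of arational measured foliations, taken up to change of transverse measure \cite{Kla99}. One half of her theorem says that arational foliations lie at infinity. The other half says that the remaining foliations do not. The reason is that a geodesic heading towards a foliation which misses a curve has to pass close to this curve. This is visible in the bounded geodesic image theorem \cite{MM00}, and in Pho-on's proof of Klarreich's theorem by unicorn paths \cite{Pho17}.

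For $\mathrm{Out}(F_N)$, the free factor graph, the free splitting graph and the cyclic splitting graph are all hyperbolic \cite{BF14,HM13,Man14}. The boundary of the first was determined by Bestvina--Reynolds \cite{BR15} and Hamenst\"adt \cite{Ham12}. The boundary of the last was determined by Hamenst\"adt \cite{Ham12} for free groups, and by Horbez \cite{Hor16} for all free products.

\medskip

Here is the setting of Horbez's theorem. Let $G=G_1\ast\dots\ast G_k\ast F_N$, where the $G_i$ are nontrivial countable groups, and let $\cF=\{[G_1],\dots,[G_k]\}$. Subgroups conjugate into some $G_i$ are \emph{peripheral}, and are required to be elliptic in all trees. The class $\cZ$ consists of the trivial group and the nonperipheral cyclic subgroups. The class $\Zm$ consists of the trivial group and the root-closed groups in $\cZ$. Throughout the paper, we fix $\cA\in\{\cZ,\Zm\}$, and a \emph{splitting} is a nontrivial minimal simplicial tree with edge stabilizers in $\cA$. Two trees are \emph{compatible} if some tree admits alignment-preserving maps onto both. Joining compatible one-edge splittings by an edge defines a graph $FZ$, which is $FZ(G,\cF)$ or $FZ^{max}(G,\cF)$ according to the choice of $\cA$.

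Let $\cO$ be the unprojectivized outer space of $(G,\cF)$, let $\Ob$ be its closure, and let $\psi:\cO\to FZ$ be the natural map. A tree $T\in\Ob$ is \emph{$\cA$-averse}, or simply \emph{averse}, if no tree in $\Ob$ is compatible both with $T$ and with a splitting. We write $\cX$ for the space of averse trees. For $T,T'\in\cX$, we write $T\sim T'$ if some tree in $\Ob$ is compatible with both.

\begin{theo}[Horbez \cite{Hor16}]\label{main}
The relation $\sim$ is an equivalence relation on $\cX$. There is a unique $\mathrm{Out}(G,\cF)$-equivariant homeomorphism
$$\partial\psi:\cX/{\sim}\to\partial_\infty FZ$$
such that $\psi(T_n)$ tends to $\partial\psi(T)$ whenever a sequence $T_n\in\cO$ tends to a tree $T\in\cX$.
\end{theo}

The purpose of the present paper is to give a simpler proof. The longest part of \cite{Hor16} concerns the trees which are not averse. It develops folding paths between nonsimplicial trees, builds collapses and pullbacks of these paths, deduces a bound on the diameter of a set of reducing splittings, and then passes to limits of folding paths. We replace all of this by a direct proof of the following statement.

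\begin{theo}\label{passage}
There is a constant $C$ with the following property. For every $T\in\Ob\smallsetminus\cX$, there is a splitting $S$ such that, for every vertex $x$ of $FZ$ and every sequence $T_n\in\cO$ tending to $T$, all geodesics from $x$ to $\psi(T_n)$ come within distance $C$ of $S$ once $n$ is large enough.
\end{theo}

Let us describe the proof when $T$ is itself compatible with a splitting $S$. Each edge of $S$ then sits at a point of $T$, which we call its mark. Take $R\in\cO$ close to $x$. We fold $R$ towards $S$ rather than towards $T$, which only takes a finite sequence of Stallings folds $U_0\to\dots\to U_m=S$. The edges of $U_j$ inherit marks, and gluing copies of $T$ at these marks produces a tree $X_j$. If $X_j$ has an edge with trivial stabilizer, this edge survives when $T$ is replaced by $T_n$, and so $U_j$ is close to a folding path from $R$ to $T_n$. If $X_j$ has no such edge, then $U_j$ is close to $S$. It remains to look at the first index where the second case occurs.

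The rest of the argument follows Klarreich's outline, as in \cite{Hor16}, with two further simplifications. First, a short averaging argument, in the manner of Plante \cite{Pla75}, collapses trees onto mixing ones. It replaces the results of Guirardel--Levitt quoted in \cite{Hor16}, and since it applies to all small trees, the class of tame trees is not needed. Second, convergence at averse trees and injectivity of $\partial\psi$ both come from squeezing the length functions along a simplicial folding path between those of its endpoints.

No statement of \cite{Hor16} is used, but several of its ideas are. These are the role of mixing trees (in particular Proposition \ref{unique} and the scheme of its proof), the use of Kobayashi's argument \cite{Kob88} and of Lipschitz approximations, and the idea of blowing up a skeleton by a splitting coming from Rips theory. The results that we quote are those listed in Section \ref{sec-outer} and in the appendix. All of them have counterparts among the inputs of the original proof.

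\paragraph*{Structure of the paper.}
Section \ref{sec-background} contains background on trees and folds, and Section \ref{sec-graph} recalls the geometry of $FZ$. Marked trees are introduced in Section \ref{sec-marked}. Averse trees are studied in Section \ref{sec-averse}. Theorem \ref{passage} is proved in Section \ref{sec-passage}, and Theorem \ref{main} in Section \ref{sec-boundary}. The appendix derives the hyperbolicity of $FZ$ from that of the free splitting complex.

\section{Background}\label{sec-background}

We assume that $k+N\ge 2$ and that $G$ is not infinite dihedral. In the excluded cases, $FZ$ has at most one vertex and $\cX$ is empty, so there is nothing to prove.

\subsection{Trees and maps}

A \emph{tree} is an $\mathbb{R}$-tree with an isometric $G$-action in which the $G_i$ are elliptic. Translation lengths are denoted by $\|g\|_T$. All maps are equivariant, arcs are nondegenerate, and minimal trees are not points. Simplicial actions have no inversions. We write $U^0$ and $E(U)$ for the sets of vertices and edges of a simplicial tree $U$. A splitting is \emph{free} if its edge stabilizers are trivial. A \emph{Grushko tree} is a metric free splitting whose point stabilizers are all peripheral, and $\cO$ is the space of Grushko trees.

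Every minimal tree is the image of a Grushko tree under a map which is linear on edges. It therefore contains a finite subtree $K$ such that every segment is covered by finitely many translates of $K$. In particular, splittings are cocompact.

A map $p$ from a subset of a tree to a tree is \emph{monotone} if $b\in[a,c]$ implies $p(b)\in[p(a),p(c)]$. We apply this to maps defined on $E(U)$ by identifying edges with their midpoints. A \emph{collapse}, or alignment-preserving map, is a surjection between trees which sends each segment $[a,c]$ onto $[p(a),p(c)]$. Its fibers are subtrees, and a subtree meeting two fibers contains the bridge between them. Collapses send minimal subtrees onto minimal subtrees. For nonminimal trees, statements about compatibility or about distances in $FZ$ will refer to the minimal subtrees.

A \emph{morphism} is a map which is isometric on each piece of some finite subdivision of every segment. It is \emph{foldable} if every point is interior to an arc on which it is injective. A \emph{free edge} of a minimal tree is an arc $J$ which contains no branch point and satisfies $gJ\cap J=\emptyset$ for all $g\neq 1$. Collapsing the components of the complement of $GJ$ gives a one-edge free splitting.

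A nonperipheral element $c$ is hyperbolic in a Grushko tree. The stabilizer $G(c)$ of its axis is cyclic or dihedral, and contains every $g$ such that $c$ and $gcg^{-1}$ lie in a common cyclic group. It follows that ascending chains in $\cA$ are finite.

A subgroup $H$ is \emph{$\cA$-closed} if $H\cap A\in\cA$ for all $A\in\cA$. This is automatic when $\cA=\cZ$, and it is stable under intersection. In a tree with arc stabilizers in $\cA$, point stabilizers are $\cA$-closed. Indeed, if a nontrivial power of a nonperipheral element $c$ fixes $x$, it fixes the segment from $x$ to a fixed point of $c$, and when $\cA=\Zm$ this forces $c$ to fix $x$.

\subsection{Outer space and its closure}\label{sec-outer}

Let $\cT$ be the space of minimal trees with arc stabilizers in $\cA$, with the topology of pointwise convergence of length functions. It is metrizable. Since $G$ is not solvable, trees in $\cT$ are irreducible, so this topology is also the equivariant Gromov--Hausdorff topology \cite{Pau89}. We will use the following facts.

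\begin{enumerate}
\item[(F1)] The space $\Ob$ consists of the minimal trees with arc stabilizers in $\Zm$ and trivial tripod stabilizers. Every sequence in $\Ob$ (resp.\ $\cT$) has a subsequence which converges in $\Ob$ (resp.\ $\cT$) after rescaling. See \cite{CM87,Pau88} and \cite[Theorem 1, Sections 2 and 6]{Hor17}.
\item[(F2)] Compatibility is a closed relation on $\cT$ \cite[Appendix A]{GL17}.
\item[(F3)] If $T\in\Ob$ has dense orbits, then its arc stabilizers are trivial. Otherwise $T$ is a graph of actions over a $\Zm$-splitting whose edges have positive length. In the latter case $T$ collapses onto this splitting, and $T$ has a free edge if its arc stabilizers are trivial. See \cite{Lev94} and \cite[Section 4]{Hor17}.
\item[(F4)] If $T\in\Ob$ has dense orbits, then $T$ is a limit of trees $R_i\in\cO$ which admit $1$-Lipschitz maps $R_i\to T$ \cite[Theorem 5.3]{Hor17}.
\item[(F5)] Every splitting is compatible with a free splitting \cite[Lemma 6.11]{Hor17}.
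\item[(F6)] If $T\in\Ob$ has dense orbits, then all point stabilizers of $T$ are elliptic in a single $\Zm$-splitting.
\end{enumerate}

The last fact is the usual output of Rips theory. There are finitely many conjugacy classes of point stabilizers \cite[Section 4]{Hor17}. By \cite[Theorem 5.1]{Gui08}, either they are all elliptic in a free splitting, or $T$ is a graph of actions whose vertex actions are simplicial, axial, or dual to arational measured foliations on $2$-orbifolds. Dense orbits exclude nondegenerate simplicial vertex trees, and an axial one would give a nonperipheral copy of $\mathbb{Z}^2$. One then splits an orbifold along an essential two-sided simple closed curve which bounds no M\"obius band; compare \cite[Corollary 5.2]{Gui08}.

\begin{lemma}\label{approx}
Let $T_n\in\cO$ tend to $T\in\Ob$. Let $A$ be a $G$-set with finitely many orbits and peripheral or trivial stabilizers, and let $f:A\to T$ be a map. Then there are maps $f_n:A\to T_n$ such that $d(f_n(a),f_n(b))\to d(f(a),f(b))$ for all $a,b\in A$.
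\end{lemma}

\begin{proof}
Gromov--Hausdorff convergence provides points of $T_n$ approximating the images of a set of orbit representatives. If $a$ is fixed by some $g\ne 1$, then $g$ moves the approximating point by $o(1)$. This point is thus $o(1)$-close to the unique fixed point of $g$ in $T_n$, which is fixed by $G_a$ and which we use instead.
\end{proof}

\subsection{Folds}

The three lemmas in this section are standard. A morphism between cocompact simplicial trees can always be made simplicial by subdividing. If $h:U\to S$ is a simplicial morphism, a \emph{fold} consists in choosing a vertex $v$ of $U$ and an edge $e$ of $S$, and equivariantly identifying all edges at $v$ whose image is $e$ \cite{Sta83,BF91}. As $S$ has no inversions, each edge of $U$ is folded from at most one of its ends.

\begin{lemma}\label{folds}
A simplicial morphism $U\to S$ between splittings factors as a finite sequence of folds $U=U_0\to\dots\to U_m=S$. The trees $U_j$, which need not be minimal, have edge stabilizers in $\cA$, and $U_j$ is compatible with $U_{j+1}$.
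\end{lemma}

\begin{proof}
Fold as long as the map to $S$ is not locally injective. The new edge has stabilizer $G_v\cap G_e$, which is in $\cA$ because $G_v$ is $\cA$-closed. Folding only the halves of the edges gives a tree which collapses onto both $U_j$ and $U_{j+1}$. Each fold lowers the number of orbits of edges or enlarges an edge stabilizer, so the process stops. The final map is injective, and it is onto by minimality.
\end{proof}

\begin{lemma}\label{tighten}
Let $h:R\to R'$ be a map between free splittings which sends each edge onto an edge or a vertex. One can collapse an invariant set of edges of $R$ so that the remaining edges, mapped as before, define a foldable morphism $h^*:R^*\to R'$.
\end{lemma}

\begin{proof}
Collapse the edges on which $h$ is constant. If the result is not foldable, then all edges at some vertex $v$ have the same image $e$. No neighbor of $v$ is in the orbit of $v$, since $e$ is not inverted. We can thus equivariantly move $h(v)$ to the other end of $e$, and collapse the edges at $v$. This lowers the number of orbits of edges, and we iterate.
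\end{proof}

\begin{lemma}[compare {\cite[Lemma 2.2]{BGH22}}]\label{isometry}
Let $X,T\in\Ob$. If $X$ has dense orbits, then every morphism $\pi:X\to T$ is an isometry.
\end{lemma}

\begin{proof}
We first recall the bounded cancellation inequality of \cite{BFH97}. If $R\in\cO$ and $f:R\to T$ is $1$-Lipschitz, then
\begin{equation}\label{bcc}
d(f(b),[f(a),f(c)])\le\vol(R/G)\qquad\text{whenever }b\in[a,c].
\end{equation}
To see this, subdivide $R$ so that $a,b,c$ are vertices. By Lemma \ref{approx}, we may assume that $T\in\cO$. After shortening or collapsing edges of $R$, we may assume that $f$ is a morphism, and apply Lemma \ref{folds}. A fold of edges of length $\lambda$ creates backtracking at most $\lambda$. It lowers the covolume by at least $\lambda$, because the folded edges lie in distinct orbits. Summing over the folds gives \eqref{bcc}.

Let $\rho_i:R_i\to X$ be given by (F4). We claim that $\vol(R_i/G)\to 0$. Fix $\epsilon>0$ and $x\in X$. As orbits are dense, $G$ is generated by the elements moving $x$ by less than $\epsilon$. Take a finite set $B$ of such elements, so that $\langle B\rangle$ contains $F_N$ and meets each $G_j$ nontrivially. For large $i$, all elements of $B\cup B^2$ have translation length less than $2\epsilon$ in $R_i$. If $R_i$ had an edge of length at least $2\epsilon$, they would be elliptic in the one-edge splitting defined by this edge. By Serre's lemma, $\langle B\rangle$, and hence $G$, would fix a vertex of this free splitting, which is absurd. As the number of orbits of edges of an unsubdivided Grushko tree is bounded, the claim follows.

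If $\pi(a)=\pi(c)$ with $a\ne c$, then $\pi(b)\neq\pi(a)$ for some $b\in[a,c]$. The map $\rho_i$ is onto, so $a,b,c$ have aligned preimages in $R_i$. This contradicts \eqref{bcc} for $\pi\rho_i$ when $i$ is large. Hence $\pi$ is injective, and it is onto by minimality.
\end{proof}

\section{The graph $FZ$}\label{sec-graph}

From now on, we let all splittings be vertices of $FZ$, two of them being adjacent when they are compatible. The graph of one-edge splittings sits isometrically inside this one, with $1$-dense image, as one sees by replacing each vertex of a path by a one-edge collapse. The boundary is therefore unchanged. The map $\psi$ now just forgets the metric, and we often omit it. Every free splitting is a collapse of a Grushko tree, so $\psi(\cO)$ is $2$-dense by (F5).

If $h:R\to R'$ is a morphism between free splittings, an \emph{intermediate tree} of $h$ is a free splitting $Z$ such that $h$ is a composition of morphisms $R\to Z\to R'$. The next statement is the relative version \cite{Hor16} of a theorem of Mann \cite{Man14}. A proof is included in the appendix.

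\begin{theo}\label{hyperbolic}
The graph $FZ$ is hyperbolic. There is a constant $\kappa$ such that, for every foldable morphism $h:R\to R'$ between free splittings, the set of intermediate trees of $h$ is at Hausdorff distance at most $\kappa$ from every geodesic of $FZ$ joining $R$ to $R'$.
\end{theo}

We denote Gromov products in $FZ$ by $(x|y)_o$. Recall that $(x|y)_o$ equals the distance from $o$ to any geodesic $[x,y]$, up to a bounded error.

\section{Marked trees}\label{sec-marked}

\subsection{Markings and compatibility}

A \emph{marking} of a simplicial tree $U$ by a tree $T$ is a map $\sigma:E(U)\to T$. Take a copy $\{v\}\times T$ of $T$ for each vertex $v$ of $U$. For each edge $e=[v,w]$, identify $(v,\sigma(e))$ with $(w,\sigma(e))$, and call this point the \emph{gluing point} of $e$. We obtain a tree $T^\sigma$, with a morphism $\pi:T^\sigma\to T$ which is the identity on each copy. This is a form of the standard refinement of \cite[Section 2]{GL17}. It has the following immediate properties.
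\begin{itemize}
\item The trees $T^\sigma$ and $U$ are compatible: join $(v,\sigma(e))$ to $(w,\sigma(e))$ by an edge instead of identifying them.
\item Distinct copies share at most one point. So an arc $\{v\}\times I$ has stabilizer $G_v\cap G_I$.
\item If $e_1,\dots,e_r$ are the successive edges of $[v,w]$, then $\pi$ sends the segment from $(v,x)$ to $(w,y)$ to the concatenation of $[x,\sigma(e_1)]$, $[\sigma(e_1),\sigma(e_2)]$, \dots, $[\sigma(e_r),y]$.
\end{itemize}

\begin{lemma}\label{criterion}
A minimal tree $T$ is compatible with a splitting $U$ if and only if there is a monotone marking $\sigma:E(U)\to T$. In this case, $\pi$ is an isometry from the minimal subtree of $T^\sigma$ onto $T$.
\end{lemma}

\begin{proof}
Let $\widehat T$ be a minimal tree collapsing onto $U$ and $T$. It is a countable union of segments, so only countably many fibers of $\widehat T\to U$ are nondegenerate. Equivariantly choose in each edge $e$ an interior point whose fiber is a single point, and let $\sigma(e)$ be the image of this fiber in $T$. This marking is monotone.

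Conversely, if $\sigma$ is monotone, then $\pi$ is isometric on every segment joining two gluing points, hence on the convex hull of all gluing points. By minimality of $T$, this invariant subtree is mapped isometrically onto $T$.
\end{proof}

\subsection{Transverse coverings}

A \emph{transverse covering} of a tree $X$ is an invariant family $\cY$ of nondegenerate subtrees, any two of which share at most one point, such that every arc is a finite union of arcs contained in members of $\cY$. Its \emph{skeleton} is the bipartite graph with vertex set $X\sqcup\cY$, in which $x$ is joined to $Y$ when $x\in Y$. The skeleton is a simplicial tree, and points of $X$ which are aligned in the skeleton are aligned in $X$. This is the construction of \cite[Section 4]{Gui04}, except that we keep all points of $X$ as vertices.

The following lemma produces all the splittings that we need to build from (F6).

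\begin{lemma}\label{exchange}
Let $\cY$ be a transverse covering of $X$. Let $P$ be one of the two sets $X,\cY$, and let $Q$ be the other. Assume that the stabilizers of the elements of $P$ are elliptic in a splitting $\Sigma$, and that those of the elements of $Q$ are $\cA$-closed.

Then there is a splitting $W$ which is compatible with every minimal tree $T$ admitting a monotone map $Q\to T$, where $Q$ is viewed as a subset of the skeleton.
\end{lemma}

\begin{proof}
Choose a map $P\to\Sigma^0$, and let $\tau$ mark each edge of the skeleton by the image of its endpoint in $P$. In $\Sigma^\tau$, a copy indexed by an element of $P$ is attached to the rest at a single point. So the copies indexed by $Q$ form an invariant subtree, which contains the minimal subtree $W$. Edge stabilizers of $W$ have the form $G_v\cap G_e$ with $v\in Q$ and $e\in E(\Sigma)$, so $W$ is a splitting. The map $E(W)\to Q$ sending an edge to the index of its copy is monotone. Composing it with a monotone map $Q\to T$ gives a monotone marking, and Lemma \ref{criterion} applies.
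\end{proof}

\begin{cor}\label{two}
If $M\in\Ob$ has dense orbits, then any two splittings $S,S'$ compatible with $M$ satisfy $d(S,S')\le 2$.
\end{cor}

\begin{proof}
Use Lemma \ref{criterion} to view $M$ as the minimal subtree of $M^\sigma$, for a marking $\sigma$ of $S$. For $v\in S^0$, let $M_v$ be the part of $M$ lying in the copy indexed by $v$. Define $M'_w$ for vertices $w$ of $S'$ in the same way. The nondegenerate intersections $M_v\cap M'_w$ form a transverse covering $\cY$ of $M$, and their stabilizers $G_v\cap G_w$ are $\cA$-closed.

If three members of $\cY$ are aligned in the skeleton, then some segment of $M$ runs through an arc of each, in the same order. Hence the maps $\cY\to S$ and $\cY\to S'$ sending $M_v\cap M'_w$ to $v$ and to $w$ are monotone. By (F6), Lemma \ref{exchange} applies with $P=M$, and gives a splitting compatible with $S$ and $S'$.
\end{proof}

\begin{cor}\label{cylinders}
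Let $h:X\to S$ be a morphism between splittings. If $X$ has no free edge, then $d(X,S)\le 2$.
\end{cor}

\begin{proof}
All edge stabilizers of $X$ are infinite cyclic. For $c\ne 1$ fixing an edge, the \emph{cylinder} of $c$ is the subtree $\bigcup_{j\ge1}\mathrm{Fix}(c^{j!})$. Elements with a common nontrivial power have the same cylinder, and arc stabilizers in $X$ and $S$ are cyclic. So two distinct cylinders share no arc, and neither do their images in $S$. Therefore the cylinders form a transverse covering $\cY$, and both $\mathrm{id}:X\to X$ and $h:X\to S$ are monotone for its skeleton. The stabilizer of the cylinder of $c$ lies in $G(c)$, which is elliptic in $S$ because $c$ is. Apply Lemma \ref{exchange} with $P=\cY$ and $\Sigma=S$.
\end{proof}

\section{Averse trees}\label{sec-averse}

\subsection{A dichotomy}

Two trees in $\cT$ are \emph{chained} if they are the ends of a finite sequence in $\cT$ whose consecutive terms are compatible. A tree is \emph{mixing} if every segment is covered by finitely many translates of any given arc. Mixing trees have dense orbits.

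\begin{theo}\label{dichotomy}
Every $T\in\Ob$ satisfies exactly one of the following.
\begin{enumerate}
\item The tree $T$ collapses onto a tree in $\Ob$ which is compatible with a splitting.
\item The tree $T$ is not chained to any splitting, and there is a mixing tree $M\in\Ob$ onto which every tree chained to $T$ collapses.
\end{enumerate}
\end{theo}

Thus $T$ is averse exactly in the second case, and every tree of $\Ob$ chained to an averse tree is averse. Two averse trees satisfy $T\sim T'$ if and only if they are chained, so $\sim$ is an equivalence relation. This also shows that the variants of these definitions in \cite{Hor16}, which use longer chains or tame trees, agree with ours. By (F3), averse trees have dense orbits.

Theorem \ref{dichotomy} rests on two propositions, proved in Sections \ref{sec-mixing} and \ref{sec-unique}.

\begin{prop}\label{mixing}
Let $T\in\cT$. Either $T$ is compatible with a splitting in which all point stabilizers of $T$ are elliptic, or $T$ collapses onto a mixing tree in $\Ob$.
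\end{prop}

\begin{prop}\label{unique}
Let $M\in\Ob$ be mixing and compatible with no splitting. Then every $T\in\cT$ compatible with $M$ collapses onto $M$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{dichotomy}]
The two cases clearly exclude each other. Suppose that the first fails. By Proposition \ref{mixing}, the tree $T$ collapses onto a mixing tree $M\in\Ob$, and $M$ is compatible with no splitting. If $T'$ collapses onto $M$ and $T''\in\cT$ is compatible with $T'$, then $T''$ is compatible with $M$, so it collapses onto $M$ by Proposition \ref{unique}. By induction, every tree chained to $T$ collapses onto $M$. None of these trees is a splitting.
\end{proof}

\begin{cor}[Kobayashi's argument]\label{kobayashi}
Let $T_n,T'_n\in\cO$ tend to $T,T'\in\Ob$. If the distances $d(T_n,T'_n)$ in $FZ$ are bounded, then $T$ and $T'$ are chained. In particular, if $T$ is averse, then $d(o,T_n)\to\infty$ for every vertex $o$.
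\end{cor}

\begin{proof}
Join $T_n$ to $T'_n$ by paths in $FZ$, whose length may be assumed constant. By (F1), after rescaling and extracting, the $j^{th}$ vertices of these paths converge in $\cT$ for each $j$. By (F2), the limits form a chain. For the last assertion, apply this to any subsequence staying at bounded distance from $o$, with $T'_n$ constant.
\end{proof}

\subsection{Proof of Proposition \ref{mixing}}\label{sec-mixing}

Let $K\subset T$ be a finite subtree such that every segment is covered by finitely many translates of $K$. A \emph{germ} is a pair $(x,\delta)$, where $\delta$ is a component of $T\smallsetminus\{x\}$. A subtree \emph{contains} this germ if it contains $x$ and meets $\delta$. Cutting an arc in two partitions its set of germs.

By Zorn's lemma, there is a maximal invariant family $\cN$ of arcs such that $K$ is not covered by finitely many members of $\cN$. Some germ $\eta$ of $K$ is contained in no member of $\cN$. Otherwise every point of $K$ would have a neighborhood in $K$ covered by finitely many members of $\cN$, and so would $K$ by compactness.

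\paragraph*{An invariant measure.}
We construct a nonzero $G$-invariant function $\mu\geq 0$ on the segments of $T$, which is additive under subdivision and vanishes on $\cN$.

Given a finite symmetric set $B\subset G$, let $\Omega_n$ be the set of germs that can be reached from $\eta$ by applying at most $n$ elements of $B$, without leaving $K$. Cut $K$ into finitely many arcs, and place them disjointly in $\mathbb{R}$. Each step is then effected by one of finitely many isometries of $\mathbb{R}$. These generate a virtually abelian group, so $|\Omega_n|$ grows at most polynomially. We can therefore choose $n$ with $|\Omega_{n+1}|\le(1+1/|B|)|\Omega_n|$. For a segment $J\subset K$, let $\mu_B(J)$ be the proportion of the germs in $\Omega_n$ that are contained in $J$. If $g\in B$ and $J,gJ\subset K$, then $|\mu_B(J)-\mu_B(gJ)|\le 1/|B|$.

Let $B$ exhaust $G$, and let $\mu$ be a limit of the $\mu_B$ along an ultrafilter. It is additive, it has total mass $1$ on $K$, and $\mu(J)=\mu(gJ)$ whenever $J,gJ\subset K$. It thus extends uniquely to an invariant additive function on all segments of $T$. It vanishes on $\cN$, since members of $\cN$ contain no translate of $\eta$.

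\paragraph*{The atomic case.}
Suppose that there are a germ $\zeta$ and $c>0$ such that $\mu(J)\ge c$ for all arcs $J$ containing $\zeta$. Then each segment contains finitely many translates of $\zeta$. Call two points equivalent if the segment between them contains none. The equivalence classes are subtrees, and are the vertices of a simplicial tree $S$ with edge set $G\zeta$: the edge $(x,\delta)$ joins the class of $x$ to the class of the points of $\delta$ close to $x$.

An invariant subtree of $S$ pulls back to an invariant subtree of $T$, so $S$ is minimal. The stabilizer of a germ is an increasing union of arc stabilizers, so it belongs to $\cA$. Thus $S$ is a splitting, and point stabilizers of $T$ are elliptic in it. The marking $(x,\delta)\mapsto x$ is monotone, so $S$ is compatible with $T$.

\paragraph*{The nonatomic case.}
Otherwise, the pseudometric $\mu([a,b])$ is continuous along segments. Its metric quotient is a tree $M$, and $T\to M$ is a collapse. The tree $M$ is minimal because $T$ is. An element fixing an arc of $M$ fixes the bridge between the fibers of its endpoints, so arc stabilizers of $M$ are in $\cZ$.

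Every arc of $M$ is the image of an arc $I$ with $\mu(I)>0$. By maximality of $\cN$, every segment of $T$ is covered by finitely many translates of $I$ and members of $\cN$. The latter are collapsed to points, so $M$ is mixing.

Finally, suppose that $c\ne 1$ fixes an arc $I$ of $M$, and let $J$ be a subarc of $I$. If $gJ\cap I$ is nondegenerate, then $c$ and $gcg^{-1}$ lie in a cyclic group, so $g\in G(c)$. Hence at most $[G(c):\langle c\rangle]$ translates of $J$ overlap $I$. When $J$ is short enough, this contradicts mixing. So $M$ has trivial arc stabilizers, and $M\in\Ob$ by (F1). \qed

\subsection{Proof of Proposition \ref{unique}}\label{sec-unique}

Let $p:\widehat T\to M$ and $q:\widehat T\to T$ be collapses. If $p$ is constant on every fiber of $q$, then it induces a collapse $T\to M$. Assume instead that $Y=p(q^{-1}(z))$ is nondegenerate for some $z\in T$.

Disjoint subtrees of $\widehat T$ have images in $M$ which share at most one point. So the stabilizer of $Y$ is $G_z$, and since $M$ is mixing, the translates of $Y$ form a transverse covering $\cY$ of $M$. By Proposition \ref{mixing} and (F6), the point stabilizers of $T$ are all elliptic in some splitting. Lemma \ref{exchange}, applied with $P=\cY$ and the identity map of $M$, gives a splitting compatible with $M$. This is a contradiction. \qed

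\section{Geodesics towards a tree which is not averse}\label{sec-passage}

We now prove Theorem \ref{passage}. Let $T\in\Ob\smallsetminus\cX$. By Theorem \ref{dichotomy} and (F3), there are a collapse $q:T\to M$ and a splitting $S$ compatible with $M$, such that
\begin{center}
either $M\in\Ob$ has dense orbits, or $M=S$.
\end{center}
This $S$ will be the splitting in the statement. Fix a sequence $T_n\in\cO$ tending to $T$.

Call a Grushko tree a \emph{rose} if all its vertices have nontrivial stabilizers, or if $k=0$ and it has one orbit of vertices. Every Grushko tree collapses onto a rose: keep collapsing edges which join a vertex with trivial stabilizer to a vertex in another orbit. So roses are $3$-dense in $FZ$, and by hyperbolicity we may assume that the vertex $x$ is a rose $R$.

We define $f:R^0\to T$ as follows. If $k>0$, each vertex goes to the point fixed by its stabilizer. If $k=0$, choose an edge $[v,av]$ of $R$, and send $v$ to a point of the axis or fixed set of $a$. Let $f_n:R^0\to T_n$ be any approximations of $f$, as in Lemma \ref{approx}. When $k=0$, the point $f_n(v)$ is $o(1)$-close to the axis of $a$, and we move it onto this axis. Then
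\begin{center}
$f_n$ extends to a foldable morphism $R\to T_n$,
\end{center}
once the edges of $R$ are given the lengths of their images. Indeed, adjacent vertices have distinct images because $T_n$ is a Grushko tree. If $k>0$, an edge at a vertex and its translate by a nontrivial element of the vertex stabilizer are sent to different directions. If $k=0$, the same holds for $[v,av]$ and $[v,a^{-1}v]$.

\subsection{Free edges survive perturbation}

\begin{de}
Let $Z$ be a tree and let $\phi:R^0\to Z$ be a map. A marking $\sigma:E(U)\to Z$ \emph{fits} $\phi$ if there is a map $s:U^0\leftarrow R^0$ with the following property. For every edge $[u,v]$ of $R$, if $e_1,\dots,e_r$ are the successive edges of $[s(u),s(v)]$, then $\phi(u),\sigma(e_1),\dots,\sigma(e_r),\phi(v)$ lie in this order on a segment.
\end{de}

Equivalently, the lift $\widetilde\phi=(s,\phi):R^0\to Z^\sigma$ is such that $\pi$ is isometric on $[\widetilde\phi(u),\widetilde\phi(v)]$ for every edge $[u,v]$ of $R$.

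\begin{lemma}\label{survive}
Let $U$ be a simplicial tree whose minimal subtree is a splitting, and let $\sigma:E(U)\to M$ be a marking which fits $qf$. Assume that the minimal subtree $X$ of $M^\sigma$ has a free edge. Then for large $n$, every geodesic from $R$ to $T_n$ comes within distance $\kappa+2$ of $U$.
\end{lemma}

\begin{proof}
Let $\widetilde\phi:R^0\to M^\sigma$ be the lift of $\phi=qf$, and let $J$ be a free edge of $X$. Shrink $J$ so that $\pi$ is injective on $J$, and so that $J$ avoids the projection of $\widetilde\phi(R^0)$ to $X$. Let $V$ be the one-edge free splitting defined by $J$, and let $e$ be its edge corresponding to $J$. Being a collapse of $X$, it is compatible with $U$. Projecting $\widetilde\phi$ to $X$ and then to $V$ gives a map $s':R^0\to V^0$. Let $I\subset T$ be the bridge between the $q$-fibers of the endpoints of $\pi(J)$.

Let $[u,v]$ be an edge of $R$, and let $g_1e,\dots,g_re$ be the successive edges of $[s'(u),s'(v)]$. The segment $[\widetilde\phi(u),\widetilde\phi(v)]$ contains the disjoint arcs $g_1J,\dots,g_rJ$ in this order, and it maps isometrically onto $[qf(u),qf(v)]$. Therefore $[f(u),f(v)]$ contains the disjoint arcs $g_1I,\dots,g_rI$ in this order.

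Choose the maps $f_n$ by applying Lemma \ref{approx} simultaneously to $f$ and to the two endpoints of $I$, viewed as free orbits. Let $x_n\in T_n$ be the midpoint of the approximations of these endpoints. The approximations of both ends of $g_iI$ are $o(1)$-close to $[f_n(u),f_n(v)]$ and stay a definite distance apart. So for large $n$, the points $g_1x_n,\dots,g_rx_n$ lie on $[f_n(u),f_n(v)]$, and they do so in this order. As $R$ has finitely many orbits of edges, the marking $\sigma_n(ge)=gx_n$ of $V$ fits $f_n$ for large $n$.

The foldable morphism $f_n$ thus factors as $R\to T_n^{\sigma_n}\to T_n$. The image of $R$ in $T_n^{\sigma_n}$ is cocompact, and it is a union of lines because $f_n$ is foldable, so it is the minimal subtree. It is an intermediate tree of $f_n$ which is compatible with $V$, hence at distance at most $2$ from $U$. We conclude by Theorem \ref{hyperbolic}.
\end{proof}

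\subsection{End of the proof of Theorem \ref{passage}}

Let $\sigma:E(S)\to M$ be a monotone marking, and identify $M$ with the minimal subtree of $M^\sigma$ (Lemma \ref{criterion}). For $v\in R^0$, the vertices of $S$ whose copy contains the point $qf(v)$ span a nonempty $G_v$-invariant subtree. As $G_v$ is elliptic in $S$, it fixes one of these vertices, which we equivariantly choose as $s(v)$. The map $s:R^0\to S^0$ shows that $\sigma$ fits $qf$.

Extend $s$ to $R$ by sending edges to segments. After subdividing and collapsing edges, we get a simplicial morphism $U_0\to S$, where $U_0$ is a collapse of $R$. Let
$$U_0\to U_1\to\dots\to U_m=S$$
be the folds given by Lemma \ref{folds}. Pull $\sigma$ back to a marking $\sigma_j$ of $U_j$, and let $X_j$ be the minimal subtree of $M^{\sigma_j}$. The image in $U_j$ of an edge $[u,v]$ of $R$ is a path which maps isomorphically onto $[s(u),s(v)]$, so it is a segment carrying the same marks in the same order. Hence every $\sigma_j$ fits $qf$.

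We claim that
\begin{equation}\label{close}
\text{if $X_j$ has no free edge, then $d(U_j,S)\le 3$.}
\end{equation}
If $M$ has dense orbits, then $M$, and hence $X_j$, has trivial arc stabilizers. By (F1) and (F3), the tree $X_j$ lies in $\Ob$ and has dense orbits. By Lemma \ref{isometry}, it is isometric to $M$. So $U_j$ is compatible with $M$, and Corollary \ref{two} gives $d(U_j,S)\le 2$. If $M=S$, then $X_j$ is a splitting, because vertex stabilizers of $U_j$ are $\cA$-closed. It is compatible with $U_j$, and $d(X_j,S)\le 2$ by Corollary \ref{cylinders}. This proves \eqref{close}.

If $X_m$ has a free edge, we are done by Lemma \ref{survive} applied to $U_m=S$. Otherwise, let $j$ be the first index such that $X_j$ has no free edge. If $j=0$, then $d(R,S)\le 4$ by \eqref{close}, and we are done. If $j>0$, then $d(U_{j-1},S)\le 4$, and Lemma \ref{survive} applies to $U_{j-1}$. So for large $n$, every geodesic from $R$ to $T_n$ comes within distance $\kappa+6$ of $S$. \qed

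\begin{cor}\label{not-infinity}
If $T_n\in\cO$ tends to $T\in\Ob$, and $\psi(T_n)$ tends to a point of $\partial_\infty FZ$, then $T$ is averse.
\end{cor}

\begin{proof}
Otherwise, apply Theorem \ref{passage} with $x=\psi(T_m)$. We get $\limsup_n(T_m|T_n)_S\le C$ for every $m$, whereas these Gromov products should tend to infinity.
\end{proof}

\section{The Gromov boundary}\label{sec-boundary}

We now prove Theorem \ref{main}. Fix a vertex $o$ of $FZ$.

\begin{lemma}\label{squeeze}
There is a constant $\kappa'$ such that the following holds. Let $T\in\Ob$ have dense orbits, and let $\cU$ be a neighborhood of $T$ in $\Ob$. There are $R\in\cO$ and an open neighborhood $\cV$ of $T$ such that, for all $T'\in\cV\cap\cO$, every geodesic from $R$ to $T'$ stays within distance $\kappa'$ of $\psi(\cU\cap\cO)$.
\end{lemma}

\begin{proof}
We may assume that $\cU$ is defined by the inequalities $|\,\|g\|_Z-\|g\|_T|<2\epsilon$, for $g$ in a finite set $B$. By (F4), there are $R\in\cO$ and a $1$-Lipschitz map $f:R\to T$ with $\|g\|_R<\|g\|_T+\epsilon$ for $g\in B$. It suffices to prove the conclusion for $T'=T_n$ with $n$ large, where $T_n\in\cO$ is any sequence tending to $T$.

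Approximate $f$ on vertices by Lemma \ref{approx}, extend the resulting maps linearly, and give each edge of $R$ the length of its image in $T_n$. Lemma \ref{tighten} yields foldable morphisms $R_n^*\to T_n$, where $R_n^*$ is a collapse of $R$ satisfying $\|g\|_{R_n^*}\le\|g\|_R+o(1)$ for each $g$. Every intermediate tree $Z$ is a Grushko tree, and
$$\|g\|_{T_n}\le\|g\|_Z\le\|g\|_{R_n^*}.$$
So for large $n$, all intermediate trees lie in $\cU$. As $d(R,R_n^*)\le 1$, the lemma follows from Theorem \ref{hyperbolic}.
\end{proof}

\paragraph{Definition and continuity of $\partial\psi$.}

\begin{prop}\label{definition}
There is a continuous map $\partial\psi:\cX\to\partial_\infty FZ$ such that $\psi(T_n)$ tends to $\partial\psi(T)$ whenever $T_n\in\cO$ tends to $T\in\cX$.
\end{prop}

\begin{proof}
Let $T\in\cX$ and $D>0$. By Corollary \ref{kobayashi}, there is a neighborhood $\cU$ of $T$ such that $\psi(\cU\cap\cO)$ is at distance at least $D$ from $o$. Let $R$ and $\cV$ be given by Lemma \ref{squeeze}. Up to an additive error independent of $D$, we have $(R|T')_o\ge D$ for all $T'\in\cV\cap\cO$, and hence $(T'|T'')_o\ge D$ for all $T',T''\in\cV\cap\cO$. Therefore the images of all sequences in $\cO$ tending to $T$ converge to one point $\partial\psi(T)\in\partial_\infty FZ$. As $\cV$ is open, the same lower bound holds for $(\partial\psi(T)|\partial\psi(T'))_o$ when $T'\in\cV\cap\cX$. This gives continuity.
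\end{proof}

\paragraph{The fibers of $\partial\psi$.}

\begin{prop}\label{fibers}
Two trees $T,T'\in\cX$ satisfy $\partial\psi(T)=\partial\psi(T')$ if and only if $T\sim T'$.
\end{prop}

\begin{proof}
Assume that $\partial\psi(T)=\partial\psi(T')$, and let $T_n,T'_n\in\cO$ tend to $T,T'$. Given neighborhoods $\cU,\cU'$ of $T,T'$, let $R,R'$ be provided by Lemma \ref{squeeze}. The sequences $\psi(T_n)$ and $\psi(T'_n)$ have the same limit at infinity. So for large $n$, the geodesics $[R,T_n]$ and $[R',T'_n]$ pass within a distance of each other that depends only on the hyperbolicity constant. Hence $\psi(\cU\cap\cO)$ and $\psi(\cU'\cap\cO)$ are at a distance bounded independently of $\cU$ and $\cU'$. By Corollary \ref{kobayashi}, the trees $T$ and $T'$ are chained, so $T\sim T'$.

For the converse, by Theorem \ref{dichotomy}, it is enough to show that $\partial\psi(T)=\partial\psi(M)$ when $q:T\to M$ is a collapse between averse trees. Let $\widehat T$ be $T$ with the metric $d_T(a,b)+d_M(q(a),q(b))$. Its length function is $\|\cdot\|_T+\|\cdot\|_M$. It has trivial arc stabilizers and is compatible with $T$, so it is an averse tree in $\Ob$. Let $\rho_i:R_i\to\widehat T$ be given by (F4). Measuring the distance between the images of the two ends of each edge of $R_i$, either in $T$ or in $M$, defines two pseudometrics on $R_i$. Their length functions $\ell_i$ and $\ell'_i$ satisfy
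$$\ell_i\ge\|\cdot\|_T,\qquad \ell'_i\ge\|\cdot\|_M,\qquad \ell_i+\ell'_i\le\|\cdot\|_{R_i}\longrightarrow\|\cdot\|_T+\|\cdot\|_M.$$
Thus $\ell_i\to\|\cdot\|_T$ and $\ell'_i\to\|\cdot\|_M$. Adding $1/i$ times the metric of $R_i$ to both pseudometrics gives two sequences in $\cO$, tending to $T$ and to $M$, with the same image under $\psi$.
\end{proof}

\paragraph{Surjectivity and closedness of $\partial\psi$.}

\begin{prop}\label{closed}
The induced map $\partial\psi:\cX/{\sim}\to\partial_\infty FZ$ is surjective and closed.
\end{prop}

\begin{proof}
Let $\xi\in\partial_\infty FZ$. As $\psi(\cO)$ is $2$-dense, there are $T_n\in\cO$ with $\psi(T_n)\to\xi$. After rescaling and extracting, $T_n$ tends to some $T\in\Ob$. This tree is averse by Corollary \ref{not-infinity}, and $\partial\psi(T)=\xi$.

Now let $\mathcal{C}$ be a closed $\sim$-saturated subset of $\cX$, and let $T_n\in\mathcal{C}$ satisfy $\partial\psi(T_n)\to\xi$. Since $\mathcal{C}$ is invariant under rescaling, we may assume that $T_n$ tends to some $T\in\Ob$. By Proposition \ref{definition}, we can choose $Z_n\in\cO$ so close to $T_n$ that $Z_n\to T$ and $\psi(Z_n)\to\xi$. Again $T$ is averse and $\partial\psi(T)=\xi$. As $\mathcal{C}$ is closed in $\cX$, it contains $T$. So $\partial\psi(\mathcal{C})$ is closed.
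\end{proof}

\paragraph{End of the proof of Theorem \ref{main}.}
The relation $\sim$ is an equivalence relation by Theorem \ref{dichotomy}. By Propositions \ref{definition}, \ref{fibers} and \ref{closed}, the map $\partial\psi:\cX/{\sim}\to\partial_\infty FZ$ is a continuous closed bijection, hence a homeomorphism, and it has the required convergence property. This property determines it, because $\cO$ is dense in $\Ob$. It also shows that $\partial\psi$ is equivariant, because $\psi$ is. \qed

\appendix

\section{Hyperbolicity of $FZ$}

We prove Theorem \ref{hyperbolic} by Mann's method \cite{Man14}, phrased with markings. Let $FS$ be the graph whose vertices are the free splittings, joined by an edge when one collapses onto the other. We quote two results.
\begin{itemize}
\item (Handel--Mosher \cite[Sections 4 and 5]{HM14}.) The graph $FS$ is hyperbolic. Every foldable morphism between free splittings factors as a fold path, and fold paths are uniform reparameterized quasigeodesics. Since both factors of a foldable morphism are foldable, each intermediate tree lies on such a path. So the set of intermediate trees is uniformly Hausdorff close to a geodesic of $FS$.
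\item (Kapovich--Rafi \cite[Proposition 2.5]{KR14}.) Let $\Gamma'$ be obtained from a connected hyperbolic graph $\Gamma$ by adding edges. Assume that $\Gamma$-geodesics between $\Gamma'$-adjacent vertices have uniformly bounded diameter in $\Gamma'$. Then $\Gamma'$ is hyperbolic, and $\Gamma$-geodesics are uniformly Hausdorff close in $\Gamma'$ to $\Gamma'$-geodesics with the same endpoints.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
Let $FZ'$ be obtained from $FS$ by joining two free splittings when they are compatible with a common splitting. Two compatible splittings are collapses of one splitting, so by (F5) they are both compatible with one free splitting. It follows that the inclusion of the vertex set of $FZ'$ into $FZ$ is a quasi-isometry. It is thus enough to check the Kapovich--Rafi condition for $\Gamma=FS$ and $\Gamma'=FZ'$. Let $V,V'$ be free splittings compatible with a splitting $S$. By the theorem of Handel--Mosher, it suffices to find a foldable morphism $h^*:R^*\to V'$, where $R^*$ is compatible with $V$, all of whose intermediate trees are compatible with $S$.

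Let $\widehat V$ be a splitting with simplicial collapses $p:\widehat V\to V'$ and $q:\widehat V\to S$. For $y\in V'$ not a vertex, let $\lambda(y)=q(p^{-1}(y))$. By Lemma \ref{criterion}, there is a monotone marking $E(V)\to S$. Since edge stabilizers of $V$ are trivial, it lifts to a marking $\tau:E(V)\to\widehat V$. Let $\widehat R$ be the minimal subtree of $\widehat V^\tau$. The map $q\pi:\widehat R\to S$ is monotone, because $q$ and $q\tau$ are.

Collapse the edges of $\widehat R$ on which $p\pi$ is constant. We get a free splitting $R$ compatible with $V$, and a morphism $h:R\to V'$ such that $\lambda h$ is monotone where it is defined. Lemma \ref{tighten} gives a foldable morphism $h^*:R^*\to V'$ with the same two properties.

Let $Z$ be an intermediate tree of $h^*$, with its morphism $h':Z\to V'$. Three aligned points of $Z$ have aligned preimages in $R^*$, so $\lambda h'$ is monotone where it is defined. Evaluating it at one point of each edge, chosen equivariantly, gives a monotone marking $E(Z)\to S$. By Lemma \ref{criterion}, the tree $Z$ is compatible with $S$.
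\end{proof}

\end{document}
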